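\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\f}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\pp}{\mathbf p}
\newcommand{\fake}{\mathrm{fake}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\title{Quantum Hirzebruch--Riemann--Roch in Genus 0:\\
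A Short Proof of the Adelic Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We re-prove Givental's adelic characterization of genus-$0$
permutation-equivariant quantum K-theory. The orbifold Gromov--Witten theory
and the quantum Riemann--Roch theorems of the earlier proofs are replaced by
Lefschetz' formula on the universal curve and one telescoping sum. The
computation also supplies a normalizing factor missing from the published
statement, and we show that this factor is already needed for $\CC P^1$.
\end{abstract}

\section{Adelic characterization}\label{s1}

Let $X_{0,n,d}$ be the moduli space of genus-$0$ stable maps of degree $d$ with
$n$ marked points to a compact K\"ahler manifold $X$.\footnote{The virtual
structure sheaf \cite{Lee} and the virtual Kawasaki formula \cite{ToK}, on
which the definitions and the earlier proofs rest, are established in those
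references for projective $X$; cf.\ \cite[Section 2]{GiIX}. We work on the same
foundations. Projectivity is used only to justify the general facts (V), (K),
(L) quoted below.} It carries evaluation maps $\ev_i$, cotangent lines $L_i$
with $\psi_i=c_1(L_i)$, a virtual tangent bundle $T^{\vir}$, and a virtual
structure sheaf $\cO^{\vir}$.

The ground ring $\Lambda$ is a $\CC$-algebra which contains Novikov's variables
and has $\CC$-linear Adams operations, with $\Psi^mQ^d=Q^{md}$. It is complete
and separated with respect to an ideal $\Lambda_+$ containing all $Q^d$,
$d\ne0$, and $\Psi^m\Lambda_+\subset\Lambda_+^2$ for $m>1$. To make the
generating series converge, $Q^d$ and $\Psi^m\Lambda_+$ are assumed to tend to
$0$ as $d$ and $m$ grow. All spaces of functions are completed
$\Lambda_+$-adically, and \emph{small} means zero modulo $\Lambda_+$.

Put $K=K^0(X)\otimes\Lambda$. Let $\K$ consist of $K$-valued rational functions
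of $q$ with poles only at $0$, $\infty$ and roots of unity. Then
$\K=\K_+\oplus\K_-$, where $\K_+$ consists of Laurent polynomials, and $\K_-$
of functions regular at $0$ and vanishing at $\infty$. To small inputs
$\bt_1,\bt_2,\ldots\in\K_+$ the \emph{big J-function} of \cite{GiX} assigns the
sequence $\f=(\f_1,\f_2,\dots)\in\K^\infty$ with
\[
\f_1=1-q+\bt_1+\sum_{n,d,\alpha}\frac{Q^d\phi_\alpha}{n!}\sum_{\sigma\in S_n}
\str_\sigma H^*\Big(X_{0,1+n,d};\
\cO^{\vir}\otimes\frac{\ev_0^*\phi^\alpha}{1-qL_0}
\bigotimes_{c}\bigotimes_{i\in c}\bt_{|c|}(L_i)\Big)
\]
and $\f_r=\f_1(\bt_r,\bt_{2r},\dots)$. Here $\phi_\alpha$, $\phi^\alpha$ are
bases dual under $\chi(X;a\otimes b)$, and $c$ runs over the cycles of
$\sigma$. Coefficients of an input at the $i$th point are always pulled back by
$\ev_i$. The supertrace is additive in the input of each cycle $c$, and is
extended to coefficients from $\Lambda$ in the $\Psi^{|c|}$-linear way. The
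range of the big J-function is denoted by $\cL_X$.

To describe the \emph{fake} theory, we identify K-classes with their Chern
characters and put $q=e^z$. Thus $K=H^{\rm even}(X;\Lambda)$. Besides acting on
$\Lambda$, the operation $\Psi^m$ multiplies $z$ by $m$ and $H^{2i}$ of any
space by $m^i$. Let $\K^{\fake}=K((z))$ and $\K_+^{\fake}=K[[z]]$. On a moduli
space with a marked point $x_0$, write $\ev_{0*}$ for the push-forward to $X$
against the virtual fundamental class, and put
\[ \T=T^{\vir}-\ev_0^*T_X. \]
The variety $\cL_X^{\fake}\subset\K^{\fake}$ is the range, for small
$t\in\K_+^{\fake}$, of
\begin{equation}\label{J}
J(t)=1-q+t(z)+\sum_{n,d}\frac{Q^d}{n!}\,
\ev_{0*}\frac{\td(\T)\,t(\psi_1)\cdots t(\psi_n)}{1-e^{z+\psi_0}} .
\end{equation}

Its tangent spaces involve the spaces $M_{n,d}=X_{0,n+2,d}$, whose marked points
we call $x_0,x_1,\dots,x_n,x_\infty$. Let $\td_m$ be the multiplicative class
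of the series $x/(1-e^{-mx})$, so that $\td_mV=m^{-\rk V}\Psi^m\td V$. Given
$m$, $t$, and a class $c$ on each $M_{n,d}$, put
\[
\langle c\rangle=\sum_{n,d}\frac{Q^{md}}{n!}\,
\ev_{0*}\Big(c\,\td_m(\T)\prod_{i=1}^n\Psi^m[t(\psi_i)]\Big),
\qquad G(x)=\frac1{1-e^{mx}} .
\]
A push-forward of virtual relative dimension $e$ satisfies
\begin{equation}\label{push}
\Psi^m\ev_{0*}=m^{-e}\ev_{0*}\Psi^m .
\end{equation}
So, differentiating \eqref{J}, applying $\Psi^m$, and taking the completed
$\Lambda$-span, we obtain
\begin{equation}\label{V}
\V_m(t):=\Psi^m\big(T_{J(t)}\cL_X^{\fake}\big)\otimes_{\Psi^m(\Lambda)}\Lambda
=\big\{\,v+\langle G(z+\psi_0)\,v(\psi_\infty)\rangle\ :\
v\in\K_+^{\fake}\big\}.
\end{equation}

Finally, let $\zeta$ be a primitive $m$th root of unity. Denote by
$\f_r^{(\zeta)}\in\K^{\fake}$ the expansion of $\f_r(q^{1/m}/\zeta)$ at $z=0$.
For $m>1$ put
\begin{align}
\Delta_\zeta(z)&=\exp\sum_{k>0}\left(
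\frac{\Psi^k(T_X^*-1)}{k(1-\zeta^{-k}q^{k/m})}
-\frac{\Psi^{km}(T_X^*-1)}{k(1-q^{km})}\right)\notag\\
&=\exp\sum_{j=1}^{m-1}\sum_{k>0}\frac{\zeta^{-jk}}{k}\,
\Psi^k\Big((T_X^*-1)\,\frac{q^{j/m}-1}{1-q}\Big).\label{Delta}
\end{align}
The second line collects the terms with the same Adams operation, and gives the
usual meaning to the divergent first one. In each degree $i$ the sum over $k$
is $\sum k^{i-1}\zeta^{-jk}$, taken in Abel's sense. Thus $\Delta_\zeta$ is an
invertible power series in $z$. We also need the class
\[
\epsilon_m=m\,\frac{\td_mT_X}{\td T_X}=m\prod_P\frac{1}{1+P+\dots+P^{m-1}},
\]
where $P$ runs over the K-theoretic Chern roots of $T_X^*$.

\begin{theorem}[{Givental \cite[Theorem 1]{GiX}}]\label{main}
A sequence $\f\in\K^\infty$ belongs to $\cL_X$ if and only if, for every
$r\ge1$,
\begin{enumerate}
\item[$(i)$] $\f_r^{(1)}\in\cL_X^{\fake}$;
\item[$(ii)$] for every $m>1$ and every primitive $m$th root of unity $\zeta$,
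\[
\f_r^{(\zeta)}\in\epsilon_m\Delta_\zeta\,
\Psi^m\big(T_{\f_{rm}^{(1)}}\cL_X^{\fake}\big)
\otimes_{\Psi^m(\Lambda)}\Lambda .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{GiX}, criterion (ii) is printed without $\epsilon_m$. That formula is
correct if $\Psi^m$ is made to act on the tangent space as the Adams operation
of K-\emph{homology}, which is $m^{-1}\epsilon_m\Psi^m$. With the ordinary
$\Psi^m$ it fails for $\CC P^1$, as we show in Section~\ref{s2}. The
applications in \cite{GiX} are unaffected, since they use only that the
multiplier is an invertible series independent of $Q$.
\end{remark}

The case $\bt_2=\bt_3=\dots=0$ is due to Givental and Tonita \cite{GiTo}, and
the case of equal inputs appears in \cite{GiIII}. Givental and Tonita apply
Kawasaki's formula and cut a symmetric curve into a \emph{stem} and the
branches attached to it. They then treat stems as stable maps to the orbifold
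$X\times B\ZZ_m$, and compute their contribution from the Jarvis--Kimura
formula \cite{JK1} and the quantum Riemann--Roch theorems of Coates--Givental
\cite{CG}, Tseng \cite{Ts} and Tonita \cite{ToT}. It is remarked in
\cite{GiIII}, already for $X=pt$, that no elementary substitute for this
machinery was known. The proof in \cite{GiX} extracts genus $0$ from the
all-genera formula of \cite{GiIX}, which relies on the same results.

We keep the cutting argument of \cite{GiTo}, and prove it in steps A--C of
Section~\ref{s4} (see also \cite{MR}). The simplification lies in the treatment
of stems. We use no quantum Riemann--Roch theorem, no orbifold Gromov--Witten
theory, no quantization, and no property of $\cL_X^{\fake}$ beyond its
definition. Instead, Lefschetz' formula on the universal curve factors
Kawasaki's integrand into $\td_m\T$, one factor at each of $x_0$ and
$x_\infty$, and one factor for each node between them. Those nodes are linearly
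ordered, so their product telescopes, and its only effect is to change $v$ in
\eqref{V}.

Both steps have antecedents. Jarvis and Kimura \cite{JK2} apply Lefschetz'
formula to families of covers to compute Hurwitz--Hodge bundles. The principle
that nodal classes change the polarization and not the Lagrangian variety comes
from \cite{CG,ToT}. Classes on chains of nodes like ours occur in the group
action of Shadrin and Zvonkine \cite{SZ}.

Section~\ref{s2} is not needed for the proof. Section~\ref{s3} contains the
telescoping argument, and Theorem~\ref{main} is derived in the last section.

\section{Example: $X=\CC P^1$}\label{s2}

Take $\Lambda=\CC[[Q]]$, $\bt=0$, $\zeta=-1$, and write $P=\cO(-1)=e^y$, where
$y^2=0$. By \cite{GiL},
\[
\f_r=(1-q)\sum_{d\ge0}\frac{Q^d}{(1-Pq)^2\cdots(1-Pq^d)^2}
\qquad\text{for all }r.
\]
Since $X_{0,1,1}=X$ is a manifold, $\f_2^{(1)}=J(t)$ with $t=O(Q^2)$. Suppose
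that $\f_1^{(-1)}\in a\,\V_2(t)$ for a power series $a=1+a_1z+a_2y+\cdots$
independent of $Q$. We claim that $a_2=-1/2$.

Modulo $Q^3$, only $M_{0,1}=X\times X$ contributes to \eqref{V}. A fibre of
$\ev_0$ is a copy of $X$ on which $\psi_0=-y$, $\psi_\infty=y$, and
$\td_2\T=\frac12-y$. Let $v=v_0+v_1z+v_2y+\cdots$ modulo $Q$. Restricted to a
point of $X$, the $Q^2$-coefficient of the bracket in \eqref{V} is
\[
\int_X\frac{(\frac12-y)(v_0+(v_1+v_2)y)}{1-e^{2z-2y}}
=\frac{v_0}{4z^2}+\frac{v_1+v_2-2v_0}{4z}+O(1).
\]
Modulo $Q$ we have $av=1+q^{1/2}$, whence $v_0=2$, $v_1=\frac12-2a_1$,
$v_2=-2a_2$. Comparison of the $Q^2$-coefficients at $y=0$ now gives
\[
\frac1{2z^2}-\frac{7+4a_2}{8z}+O(1)=\frac1{(1+q^{1/2})(1-q)^2}
=\frac1{2z^2}-\frac5{8z}+O(1),
\]
which proves the claim. On the other hand, $T_X^*=P^2$, so
\[
\Delta_{-1}(0)=\Big(\frac{1+P^2}2\Big)^{1/2}=1+\frac y2,
\qquad \epsilon_2=\frac2{1+P^2}=1-y .
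\]
Thus $\epsilon_2\Delta_{-1}$ has the required coefficient $a_2$, and
$\Delta_{-1}$ does not.

\section{Chains of nodes}\label{s3}

A space of stable maps $\varphi$ has the obstruction theory
$R\pi_*\varphi^*T_X$ relative to the smooth stack of source curves. We use the
following standard properties (\cite[Section 7]{BF}, \cite{Be}).

\medskip\noindent
(V) \emph{Virtual classes commute with flat base change of the stack of curves,
and with restriction to its boundary divisors. On a fibre product over $X$
whose obstruction theory differs from the sum of those of the factors by $T_X$,
via the normalization sequence of a node, the virtual class is the Gysin
restriction of the product class to the diagonal.}

\medskip\noindent
Thus, when the point $x_0$ of a second curve is glued to a marked point of a
first one, we may apply $\ev_{0*}$ on the second moduli space and insert the
result at that marked point. If $L_-$ and $L_+$ are the cotangent lines to the
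first and second curves at the node, then
\begin{equation}\label{glue}
\T=\T'+\T''+L_-^*\otimes L_+^* .
\end{equation}

Call a node of a curve in $M_{n,d}$ a \emph{chain node} if it separates $x_0$
from $x_\infty$. Its \emph{type} consists of the set $I\subset\{1,\dots,n\}$ of
markings and the degree $d'$ on the side of $x_0$. Let $\omega$ be the K\"ahler
class. By stability, $|I|+\omega(d')$ strictly increases along the chain nodes
from $x_0$ to $x_\infty$. So each type occurs at most once on a curve, and
defines an embedded \emph{chain divisor}
\[
\iota\colon D=M_{n',d'}\times_XM_{n'',d''}\hookrightarrow M_{n,d}.
\]
It is the zero locus of a section of a line bundle $\cO(D)$, whose first Chern
class on $D$ is $\delta=-\psi_--\psi_+$. The Thom class of $\cO(D)$ defines
$\iota_*$ in cohomology, and $\iota_*a\cdot\iota_*b=\iota_*(\delta ab)$.

Let $F\in H^{\rm even}(X;\CC)[[z,w]]$ be such that $F(z,-z)$ is a constant
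$c\in\CC$. Put
\[
F_D=c+\iota_*\frac{F(\psi_-,\psi_+)-c}{\delta},
\]
where the division is performed in the ring of power series, and the
coefficients are evaluated at the node. By the product rule above,
$F\mapsto F_D$ is a \emph{homomorphism of graded rings}.

\begin{proposition}\label{tele}
Suppose that $\gamma(z,-z)=1$, and let $\Gamma=\prod_D\gamma_D$ be the product
over all chain divisors of $M_{n,d}$. Then for every $v\in\K_+^{\fake}$,
\[
v+\big\langle\gamma(z,\psi_0)\,G(z+\psi_0)\,\Gamma\,v(\psi_\infty)\big\rangle
\in\V_m(t).
\]
\end{proposition}

\begin{proof}
Since $\gamma-1$ is divisible by $z+w$, the series
\[
v'(z)=\big\langle(\gamma(z,\psi_0)-1)\,G(z+\psi_0)\,\Gamma\,
v(\psi_\infty)\big\rangle
\]
lies in $\K_+^{\fake}$. Order the chain divisors so that $|I|+\omega(d')$ does
not decrease. Those $D'>D$ which meet $D$ cut out on it exactly the chain
divisors of its second factor. Writing $\Gamma''$ for the class $\Gamma$ of
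that factor, we get
\[
\Gamma-1=\sum_D(\gamma_D-1)\prod_{D'>D}\gamma_{D'}
=\sum_D\iota_*\Big(\frac{\gamma(\psi_-,\psi_+)-1}{\delta}\,\Gamma''\Big).
\]
By \eqref{glue}, on $D$ we have
$\td_m\T=\td_m\T'\cdot\td_m\T''\cdot\delta\,G(\psi_-+\psi_+)$. The choices of
$I$ turn $1/n!$ into $1/(n'!\,n''!)$. Hence, by (V), the sum over all second
factors inserts $v'(\psi_-)$ into the first one:
\[
\big\langle G(z+\psi_0)\,(\Gamma-1)\,v(\psi_\infty)\big\rangle
=\big\langle G(z+\psi_0)\,v'(\psi_\infty)\big\rangle .
\]
The series in the proposition therefore equals
\[
v+v'+\big\langle G(z+\psi_0)\,\Gamma\,v(\psi_\infty)\big\rangle
=(v+v')+\big\langle G(z+\psi_0)\,(v+v')(\psi_\infty)\big\rangle,
\]
which has the form \eqref{V}.
\end{proof}

\section{Derivation of Theorem~\ref{main}}\label{s4}

Steps A--E show that a point $\f\in\cL_X$ satisfies the criteria, and step F
proves the converse. Replacing $(\bt_k)_k$ by $(\bt_{rk})_k$ replaces
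$(\f_k)_k$ by $(\f_{rk})_k$, so in the first part it is enough to treat $r=1$.

\medskip
{\bf A.} Let $h$ act with finite order on the fibres of a virtual bundle $V$,
with eigenbundles $V_\lambda$. Put
\begin{equation}\label{tdh}
\ch_hV=\sum_\lambda\lambda V_\lambda,\qquad
\td_hV=\td(V_1)\,\exp\sum_{\lambda\ne1}\sum_{k>0}
\frac{\lambda^{-k}}{k}\,\Psi^k(V_\lambda^*),
\end{equation}
with Abel summation as in \eqref{Delta}. Thus an eigenline $e^x$ with
$\lambda\neq1$ has $\td_h=1/(1-\lambda^{-1}e^{-x})$. Since $\log\td_h$ is
linear and preserves degrees, $\td_h$ makes sense for arbitrary even cohomology
classes $V_\lambda$, and commutes with homomorphisms of graded rings.

If $h^m$ acts on $V$, then $h$ acts cyclically on $V^{\otimes m}$ and on
$\Ind V=V^{\oplus m}$, and
\begin{equation}\label{ind}
\ch_hV^{\otimes m}=\Psi^m\ch_{h^m}V,\qquad
\td_h\Ind V=m^{-\rk V_1}\,\Psi^m\td_{h^m}V .
\end{equation}
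Indeed, split $V$ into eigenlines. Only their $m$th powers contribute to the
trace on $V^{\otimes m}$. The second formula follows from
$\prod_{\lambda^m=\mu}(1-\lambda^{-1}e^{-x})=1-\mu^{-1}e^{-mx}$.

The virtual Kawasaki formula \cite{ToK}, applied to the quotient of
$\M=X_{0,1+n,d}$ by $\langle\sigma\rangle$ and to the twists of $V$ by
characters, reads as follows.

\medskip\noindent
(K) \emph{Let $\M^\sigma$ be the stack of stable maps equipped with a symmetry
$h$ which permutes the marked points by $\sigma$. Give it the $h$-invariant
part of the obstruction theory. Then}
\[
\str_\sigma H^*(\M;\cO^{\vir}\otimes V)
=\int_{[\M^\sigma]^{\vir}}\ch_hV\,\td_hT^{\vir}.
\]

Let $\I=\bigsqcup_{n,d}\big[\big(\bigsqcup_\sigma\M^\sigma\big)/S_n\big]$. It
parameterizes stable maps with a point $x_0$, other unordered markings, and a
symmetry $h$ fixing $x_0$. Let $\I^\eta$ be the part where $h$ acts on $L_0$ by
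$\eta$. By (K) and \eqref{ind},
\begin{equation}\label{frac}
\f_r=1-q+\bt_r+\sum_\eta\pp_r^\eta,\qquad
\pp_r^\eta(q)=\ev_{0*}\Big(\frac{W_r\,\td_h\T}{1-q\ch_hL_0}\Big|_{\I^\eta}\Big).
\end{equation}
Here $W_r=Q^d\prod\Psi^k[\bt_{rk}(\ch_{h^k}L_x)]$. The product is over the
$h$-orbits of the unordered markings, $k$ is the length of an orbit, and $x$ is
any of its points. The only pole of $\pp_r^\eta$ is $q=1/\eta$. So the
expansions at $z=0$
\[
t_r(z)=\bt_r(q)+\sum_{\eta\ne1}\pp_r^\eta(q),\qquad
u(z)=\big(\f_1-\pp_1^\zeta\big)\big(q^{1/m}/\zeta\big)
\]
lie in $\K_+^{\fake}$, and $t_r$ is small. From now on $\zeta$ is a fixed root
of unity, and $m$ is its order.

\medskip
{\bf B.} Consider a curve in $\I^\zeta$. Its dual graph is a tree with a fixed
root, so the stabilizer of a node in $\langle h\rangle$ preserves both
branches. The node is \emph{balanced} if this stabilizer acts trivially on
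$L_-\otimes L_+$. The \emph{stem} $\Sigma$ is the piece containing $x_0$ after
the curve is cut at all unbalanced nodes.

A finite order automorphism of $\CC P^1$ is a rotation, and it is trivial if it
acts trivially on the cotangent line at a fixed point. Moving away from $x_0$
through balanced nodes, we conclude that $h^m=1$ on $\Sigma$. For $m=1$, stems
are thus ordinary stable maps.

For $m>1$, the symmetry rotates the component of $x_0$, and acts by
$\zeta^{-1}$ on the cotangent line at its second fixed point. If that point is
a node of $\Sigma$, the next component is rotated in the same way. This
produces a chain which ends at a smooth fixed point $x_\infty$ of $\Sigma$. The
group $\ZZ_m$ acts freely on $\Sigma$ away from $x_0$, $x_\infty$, and the
nodes of the chain.

Let $\wt M_{n,d}$ be the stack of such stems, marked at $x_0$, $x_\infty$ and
at $n$ free orbits with chosen representatives $x_1,\dots,x_n$, and carrying an
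invariant stable map whose quotient has degree $d$. It is open and closed in
$X_{0,mn+2,md}^\sigma$, where $\sigma$ has $n$ cycles of length $m$. Denote the
tangent classes of $X_{0,mn+2,md}$ restricted to it by $\wt T^{\vir}$ and
$\wt\T$. Taking quotients gives a proper map
\[ \rho\colon\wt M_{n,d}\to M_{n,d}. \]
A stem is recovered from its quotient by taking the $m$-fold cyclic cover of
each component of the chain and $m$ copies of each side branch. Equivariant
deformations of the stem are the same as deformations of its quotient, except
that a chain node $ab=s$ becomes $a^mb^m=s^m$. Invariant maps, and invariant
cohomology of $\varphi^*T_X$, are those of the quotient. Hence $\rho$, together
with the obstruction theory, is obtained by a flat base change of the stack of
curves, which locally extracts $m$th roots of the equations of the chain
divisors. We write $\rho^*D=m\wt D$.

Over a curve with $k$ chain nodes there are $m^n$ choices of the $x_i$, the
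ramification index is $m^k$, and the cover has $m^{k+1}$ automorphisms (a
rotation for each component of the chain). So $\rho$ has degree $m^{n-1}$
everywhere, and by (V)
\begin{equation}\label{deg}
\rho_*[\wt M_{n,d}]^{\vir}=m^{n-1}[M_{n,d}]^{\vir}.
\end{equation}
We omit $\rho^*$ from the notation. The classes $\psi$ always refer to the
\emph{quotient} curve, so that on the stem $\ch_hL_0=\zeta e^{\psi_0/m}$,
$\ch_hL_\infty=\zeta^{-1}e^{\psi_\infty/m}$, and $L_i=e^{\psi_i}$.

\medskip
{\bf C.} We now integrate out everything attached to the stem.

\begin{lemma}\label{cut}
We have $\f_1^{(1)}=J(t_1)$. For $\zeta\ne1$, with push-forwards taken from
$\wt M_{n,d}$,
\[
\f_1^{(\zeta)}=u(z)+\sum_{n,d}\frac{Q^{md}}{n!\,m^n}\,
\ev_{0*}\frac{\td_h(\wt\T)\,u(\psi_\infty)\prod_{i=1}^n\Psi^m[t_m(\psi_i)]}
{1-e^{(z+\psi_0)/m}} .
\]
\end{lemma}

\begin{proof}
Suppose that $n$ free orbits on the stem consist of unordered markings or of
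unbalanced nodes. Numbering these orbits and choosing a point $x_i$ in each
defines an \'etale cover of degree $n!\,m^n$ of this part of $\I^\zeta$. The
point $x_i$ is either marked or carries a branch which, with the symmetry
$h^m$, is an arbitrary point of $\I^\eta$, $\eta\ne1$. The other $m-1$ branches
on the same orbit are its translates. If $m>1$, then $x_\infty$ is an ordinary
point, or is marked, or carries a branch from $\I^\eta$, $\eta\ne\zeta$.

An unbalanced node persists in every family over $\I$. Indeed, its stabilizer
acts trivially on the base and multiplies the smoothing parameter by a
non-trivial character. So cutting identifies our cover with a disjoint union of
fibre products over $X$ of the space of stems and the spaces $\I^\eta$ of the
branches. The smooth stack of curves with a symmetry splits as a product in the
same way. The obstruction theory relative to it is $(R\pi_*\varphi^*T_X)^h$,
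and the invariant part of the normalization sequence has one copy of $T_X$ for
each orbit of cut nodes. Hence (V) applies, and it remains to list the
insertions on the stem.

An orbit of markings inserts $\Psi^m[\bt_m(e^{\psi_i})]$. An orbit of branches
adds $\Ind(\T''+L_i^*\otimes L_+^*)$ to $\T$, by \eqref{glue}. It also
multiplies $W_1$ by $\Psi^m(W_m)$, because the degree of the branch is counted
$m$ times, and its $h^m$-orbits of length $k$ give $h$-orbits of length $mk$.
Let $e=\rk\T''_1$ be the virtual dimension of $\I^\eta$ over $X$. By
\eqref{ind} and \eqref{push}, the insertion is
\[
m^{-e}\ev_{0*}\Psi^m\Big[\frac{W_m\,\td_{h^m}\T''}{1-e^{\psi_i}\ch_{h^m}L_+}\Big]
=\Psi^m\big[\pp_m^\eta(e^{\psi_i})\big].
\]
The insertions at $x_i$ therefore add up to $\Psi^m[t_m(\psi_i)]$. For $m=1$,
this and \eqref{frac} prove the first claim.

For $m>1$, put $\ell=\ch_hL_\infty=e^{\psi_\infty/m}/\zeta$. A marking at
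$x_\infty$ inserts $\bt_1(\ell)$, and a branch inserts $\pp_1^\eta(\ell)$. If
$x_\infty$ is an ordinary point, we mark it. This does not affect stability,
since the number of special points on its component changes from $1+mk$ to
$2+mk$ for some $k\geq0$. It adds to $\T$ the line $L_\infty^*$, on which $h$
acts non-trivially. So the virtual class is unchanged, and the change in
$\td_h\T$ is compensated by inserting $1-\ell$. The three kinds of insertions
add up to $u(\psi_\infty)$.
\end{proof}

In particular, $\f_r^{(1)}=J(t_r)$ for all $r$, which is criterion (i).

\medskip
{\bf D.} Let $m>1$. To compute $\wt T^{\vir}$ we use Lefschetz' formula for the
universal stem $\pi\colon\Sigma\to\wt M_{n,d}$. Denote its virtual relative
tangent bundle by $T_\pi$.

\medskip\noindent
(L) \emph{For $g\in\ZZ_m$, the class $\ch_gR\pi_*E$ is the sum, over the
components of the fixed locus of $g$ in $\Sigma$, of the push-forwards of
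$\ch_gE\,\td_gT_\pi$.}

\medskip\noindent
When the base and the total space are smooth, this is the Riemann--Roch theorem
for Deligne--Mumford stacks \cite{Toen}, applied to the quotient of $\pi$ by
$\ZZ_m$. We need it only for
\[
E=\varphi^*T_X-T_\pi(-S),\qquad R\pi_*E=\wt T^{\vir},
\]
where $S$ is the divisor of all markings, and this case reduces to the smooth
one. Indeed, a twist of $T_X$ is globally generated, so $X$ embeds in a product
$Y$ of Grassmannians to which $T_X$ extends. Since $Y$ is convex, its spaces of
stems and their universal curves are smooth, and both $\pi$ and $E$ are pulled
back from there.

Write $\CC_\lambda$ for the line on which $h$ acts by $\lambda$, and $R$ for
the regular representation of $\ZZ_m$. Put
\begin{gather*}
B_\zeta(z)=(T_X-1)\sum_{j=1}^{m-1}\CC_{\zeta^j}\,\frac{e^{jz/m}-1}{1-e^z},\\
F(z,w)=B_{\zeta^{-1}}(z)+B_\zeta(w)+(R-1)T_X+e^{-(z+w)/m}-R\,e^{-(z+w)} .
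\end{gather*}
Comparing the coefficients of each $\CC_{\zeta^j}$ gives
$B_{\zeta^{-1}}(z)+B_\zeta(-z)=(T_X-1)(1-R)$. Hence $F(z,-z)=0$, and $F_D$ is
defined.

\begin{lemma}\label{tan}
On $\wt M_{n,d}$,
\[
\wt T^{\vir}=R\,T^{\vir}+B_\zeta(\psi_0)+B_{\zeta^{-1}}(\psi_\infty)+\sum_DF_D .
\]
\end{lemma}

\begin{proof}
A class whose traces vanish at all $g\ne1$ is a multiple of $R$. So it suffices
to compare these traces and the invariant parts of the two sides.

The invariant part on the left is the virtual tangent bundle of $\wt M_{n,d}$.
By the local form $s\mapsto s^m$ of $\rho$, it equals
\[
T^{\vir}+\sum_D\big(\cO(\wt D)-\cO(m\wt D)\big)
=T^{\vir}+\sum_D\big(e^{\delta/m}-e^\delta\big)_D,
\]
which is the invariant part on the right.

Now let $g=h^k\ne1$ and $\xi=\zeta^k$. Then $\ch_gR=0$ and
$\ch_gB_\zeta(z)=(T_X-1)/(1-\xi e^{z/m})$. The fixed locus of $g$ consists of
$x_0$, $x_\infty$, and the chain nodes. At $x_0$ and $x_\infty$ we have
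$E=T_X-1$, so their contributions to (L) are $\ch_gB_\zeta(\psi_0)$ and
$\ch_gB_{\zeta^{-1}}(\psi_\infty)$.

The chain nodes of a given type form a copy of $\wt D$, on which
$T_\pi=L_+^*+L_-^*-L_+^*L_-^*$. Put
$\ell_\pm=\ch_gL_\pm=\xi^{\pm1}e^{\psi_\pm/m}$, so that
$\ell_+\ell_-=e^{-\delta/m}$. Then
\[
\ch_gE=T_X-1+(1-\ell_+^{-1})(1-\ell_-^{-1}),\qquad
\td_gT_\pi=\frac m\delta\cdot\frac{1-\ell_+\ell_-}{(1-\ell_+)(1-\ell_-)} .
\]
The last fraction equals $\frac1{1-\ell_+}+\frac1{1-\ell_-}-1$. Therefore
\[
\ch_gE\,\td_gT_\pi=\frac m\delta\Big(\frac{T_X-1}{1-\ell_+}
+\frac{T_X-1}{1-\ell_-}-T_X+e^{\delta/m}\Big)
=\frac m\delta\,\ch_gF(\psi_-,\psi_+).
\]
Since $m\wt D=D$, the push-forward of this class from $\wt D$ is $\ch_gF_D$.
\end{proof}

\medskip
{\bf E.} We apply $\td_h$ to Lemma~\ref{tan}. By \eqref{ind},
$\td_h(R\,V)=\td_mV$ when $h$ acts trivially on $V$. In particular,
$\td_h((R-1)T_X)=\epsilon_m/m$. Comparison of \eqref{tdh} with \eqref{Delta}
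gives $\td_hB_\zeta(z)=\Delta_\zeta(-z)$. Writing
$\nabla=\epsilon_m\Delta_\zeta$, we find
\[
\gamma(z,w):=\td_hF(z,w)=\Delta_{\zeta^{-1}}(-z)\,\nabla(-w)\,
\frac{1-e^{m(z+w)}}{m^2\,(1-e^{(z+w)/m})} .
\]
From $F(z,-z)=0$ we get $\gamma(z,-z)=1$, that is,
$\Delta_{\zeta^{-1}}(-z)=1/\nabla(z)$. Also $\td_h(F_D)=\gamma_D$, because
$F\mapsto F_D$ is a homomorphism of graded rings. Since
$\wt\T-R\,\T=\wt T^{\vir}-R\,T^{\vir}+(R-1)\ev_0^*T_X$, Lemma~\ref{tan} yields
\[
\td_h\wt\T=\frac1m\,\td_m(\T)\,\frac{\nabla(-\psi_0)}{\nabla(\psi_\infty)}\,
\Gamma,\qquad \Gamma=\prod_D\gamma_D .
\]
Substitute this and \eqref{deg} into Lemma~\ref{cut}. With $v=u/\nabla$, and
with the bracket taken at $t=t_m$, we obtain
\begin{align*}
\f_1^{(\zeta)}
&=u+\Big\langle\frac{\nabla(-\psi_0)\,\Gamma\,v(\psi_\infty)}
{m^2\,(1-e^{(z+\psi_0)/m})}\Big\rangle\\
&=\nabla(z)\Big(v+\big\langle\gamma(z,\psi_0)\,G(z+\psi_0)\,\Gamma\,
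v(\psi_\infty)\big\rangle\Big).
\end{align*}
By Proposition~\ref{tele}, this lies in $\nabla\,\V_m(t_m)$. As
$J(t_m)=\f_m^{(1)}$, criterion (ii) follows.

\medskip
{\bf F.} Conversely, let $\f'\in\K^\infty$ satisfy (i) and (ii). By (i), each
$\f'_r-(1-q)$ is small. So there is a point $\f\in\cL_X$ with
$\f_r-\f'_r\in\K_-$ for all $r$. We have $\f\equiv\f'$ modulo $\Lambda_+$.
Assuming this congruence modulo $\Lambda_+^N$, we prove it modulo
$\Lambda_+^{N+1}$.

Write $\f_r^{(1)}=J(t_r)$ and $\f_r'^{\,(1)}=J(t'_r)$. Each term of the sum in
\eqref{J} has $d\ne0$ or $n\ge2$. Hence small inputs congruent modulo
$\Lambda_+^k$ give sums congruent modulo $\Lambda_+^{k+1}$. By induction on
$k$, this implies $t_r\equiv t'_r$ modulo $\Lambda_+^N$. It then implies that
modulo $\Lambda_+^{N+1}$ the difference $\f_r^{(1)}-\f_r'^{\,(1)}$ equals
$t_r-t'_r$, and has no pole.

For $\zeta\ne1$, use \eqref{V} to write $\f_r^{(\zeta)}=\nabla(v+Av)$ and
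$\f_r'^{\,(\zeta)}=\nabla(v'+A'v')$ with $v,v'\in\K_+^{\fake}$. The operators
$A$ and $A'$ are small, and depend on $t_{rm}$ and $t'_{rm}$ through $\Psi^m$.
So they agree modulo $\Lambda_+^{2N}\subset\Lambda_+^{N+1}$. It follows that
$v\equiv v'$ modulo $\Lambda_+^N$, and $Av\equiv A'v'$ modulo
$\Lambda_+^{N+1}$. Thus modulo $\Lambda_+^{N+1}$ the difference
$\f_r^{(\zeta)}-\f_r'^{\,(\zeta)}$ equals $\nabla(v-v')$, and has no pole
either.

Consequently, modulo $\Lambda_+^{N+1}$, the rational function $\f_r-\f'_r$ has
no poles and vanishes at infinity, so it is zero. By induction $\f'=\f$, and
Theorem~\ref{main} is proved. \qed

\end{document}
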